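# Graphs can be indexed for pattern matching by determinizing them up to a few nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An index for pattern matching preprocesses an edge-labeled graph so that one can quickly decide whether a string labels one of its walks. Under the Orthogonal Vectors Hypothesis (OVH), no polynomial-time index is fast on all graphs, so one asks which structure can be exploited. The general answers known so far either sort the nodes, as Wheeler graphs and co-lex relations do, or determinize the graph. Sorting depends on an order of the alphabet, and determinization can become exponential when a single edge is deleted. We show that it suffices for a graph to be *determinizable up to a few nodes*, and that no witness of this property has to be found.

1. Suppose that the node sets reached by patterns in a deterministic graph lie within Hamming distance $\rho$ of some $N$ sets. In time polynomial in $N$ and in the size of the graph, we build an index with query time $O((\rho+1)|P|^2)$. Co-lex width $q$ under *any* alphabet order gives $N\le 2|V|$ and $\rho\le 2q$. The index also tolerates unknown edge edits.
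2. Suppose that, in an arbitrary weighted graph, some unknown $S$-state automaton determines the weight of the walks ending at each node, except at $\rho$ nodes. In polynomial time we build an index that returns the total weight of the occurrences of $P$ with $O(\Delta\rho^{1+\varepsilon}|P|^2)$ arithmetic operations, where $\Delta$ bounds the number of equally labeled edges leaving a node.
3. The first result fails for nondeterministic graphs. Assuming OVH and one-way functions, some automata have a small and fast index, yet no polynomial-time algorithm finds any index with truly sublinear query time.

We also answer a question of Cotumaccio [DCC 2022] on the width $r$ of the preorder that captures the nondeterminism of an NFA. A subrelation of width $\max\{r,2^{\varepsilon r}\}$ is computable in polynomial time, and width $2^{o(r)}$ would refute the Exponential Time Hypothesis.

## 1 Introduction

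Searching a string in a labeled graph is a basic task in pangenomics and in graph databases.

**Graph pattern matching.** Given an edge-labeled graph $G=(V,E)$ and a pattern $P$, decide whether some walk of $G$ spells $P$.

We study the indexed version, in which $G$ is preprocessed once and many patterns follow. Equi, Mäkinen and Tomescu [1] proved that, under OVH, polynomial preprocessing cannot make the query time polynomially sublinear in $|E|$. Their argument already applies to very short patterns. A fast index must therefore rely on some property of the graph.

One such property is sortability. Gagie, Manzini and Sirén [2] extended the Burrows–Wheeler transform to Wheeler graphs, whose nodes admit a suitable total order. Cotumaccio and Prezza [3, 4] allowed partial orders, for which the minimum width is NP-hard to compute. Cotumaccio [5] removed this obstacle with the maximum co-lex relation. Its width $q$ is computable in polynomial time, and it yields a succinct index with about $q^2$ operations per character. Becker et al. [6] reduced the width further through forward-stable partitions.

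A second property is having a small powerset automaton, which is itself an index [7]. The size of that automaton is PSPACE-hard to estimate [8].

The paper [5] ends with two questions about these properties. The first is how to go beyond a fixed order of the alphabet, which has no role in the pattern matching problem. The second concerns a preorder $\preceq_{\mathcal A}$ defined from the strings that reach each state of an automaton. Its width $r$ bounds the blow-up of the powerset construction, and [5] asks how closely a polynomial-time computable relation can approach it.

Both questions ask whether an efficient algorithm can profit from how a graph *behaves* on strings, without a local certificate such as an order. We give positive and negative answers.

## 2 Our contribution

Consider the family of all sets of nodes at which a pattern can end. Determinization stores every member. We store only a few members, called *centers*, and describe the others by a center and a short list of corrections.

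Finding centers close to every member looks hard, because a remote member may be reached only by a rare string. We do not try to find them. We explore from the centers already stored, and we round every transition to a nearby center. The query algorithm carries the rounding errors along exactly. The index is thus always correct, and it is fast whenever the errors do not spread.

1. **Deterministic graphs (Theorem 5.1).** Here errors never spread. Our index stores no more sets than the best scheme that uses $\rho$ corrections, on every graph and for every $\rho$. Consequently we can index in polynomial time every deterministic graph that is a few edges away from a graph of small co-lex width, or from a graph with a small powerset automaton. The algorithm is given neither the edges nor the alphabet order.
2. **Arbitrary graphs (Theorem 6.2).** Here errors can spread, so we must decide which roundings are safe. For the weights of walks, we give a polynomial-time test based on tensor powers. The resulting index competes with every partial determinization, at the cost of replacing $\rho$ by $\rho^{1+\varepsilon}$.
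3. **Limits (Theorems 7.1 and 7.4).** For plain reachability in nondeterministic graphs no such algorithm exists, under standard assumptions. This remains true when merging the states reached by the same strings leaves a tiny automaton. We also determine the best width attainable in the second question of [5].

The generality has a price. Our indexes are not succinct, and their query time is quadratic in $|P|$. For long patterns on graphs that are already well sorted, the index of [5] remains preferable. On nondeterministic graphs we do not claim that the hypothesis of Theorem 6.2 follows from small $q$.

Several ingredients are known.

- The centers form a greedy net. Rounding a dynamical system to a net is standard in control theory [9], where the error is tolerated rather than corrected.
- Computing on differences from a stored vector goes back at least to [10].
- Partial determinization is used heuristically in regular expression matching [11]. Its weighted form is a special case of cost register automata [12].
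- Our test runs the basis algorithm of Schützenberger and Tzeng [13] on tensor powers, as is done for polynomial invariants of affine programs [14].
- Theorem 7.1 combines the Orthogonal Vectors paths of [1] with a use of pseudorandom generators in the style of Naor's commitments [15].

## 3 Notation

Let $G=(V,E)$ have $n$ nodes and $m$ edges, labeled over an alphabet of size $\sigma$. We assume that no node is isolated and that every letter is used. For $X\subseteq V$, let $\delta(X,\alpha)$ be the set of nodes reached from $X$ by a walk spelling $\alpha$. Put $T(\alpha)=\delta(V,\alpha)$, so that $P$ occurs if and only if $T(P)\neq\emptyset$. We write $\oplus$ for symmetric difference and $\Lambda$ for the empty string. Define
$$\Delta=\max_{v,a}|\delta(\{v\},a)|,\qquad \kappa=\max_{v,\alpha}|\delta(\{v\},\alpha)|.$$
The graph is *deterministic* if $\Delta=1$, and then $\kappa=1$.

Fix an order $\preceq$ on the alphabet, with an extra smallest symbol $\#$. Strings are compared co-lexicographically, that is, from right to left. Let $\lambda(v)$ be the set of labels entering $v$, or $\{\#\}$ if there are none. A *co-lex relation* [5] is a reflexive relation such that, whenever distinct nodes $u,v$ form a pair $(u,v)$ of the relation:

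- (Axiom 1) $a\preceq b$ for all $a\in\lambda(u)$ and $b\in\lambda(v)$;
- (Axiom 2) if $(u',u,a)$ and $(v',v,a)$ are edges, then $(u',v')$ is in the relation.

The maximum co-lex relation $\le_G$ exists and is a preorder [5]. The *width* of a relation is the least number of chains that partition its domain. The *co-lex width* $q$ is the width of $\le_G$.

In a *weighted* graph, every edge has a positive weight that is a multiple of $2^{-b}$ and is at most $2^b$, with $b=O(\log m)$. The weight of a walk is the product of its edge weights. Let $M_a$ be the weighted adjacency matrix of the letter $a$, and extend this notation to strings by multiplication. Put
$$x(\alpha)=(1,\dots,1)\,M_\alpha .$$
The entries of $x(P)$ sum to the total weight of the occurrences of $P$. This sum is positive exactly when $P$ occurs, and with unit weights it counts the occurrences. The weights are *normalized* if they sum to $1$ over the edges entering each node that has incoming edges. Every graph admits normalized weights. We write $\|e\|$ for the number of nonzero entries of a vector $e$.

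## 4 Definitions and first results

We use two notions of approximate determinization, one for sets and one for weights.

**Definition 4.1.** For $\ell\in\mathbb N\cup\{\infty\}$, the *covering number* $N(\rho,\ell)$ is the least size of a family $\mathcal Z$ of subsets of $V$ with the following property: for every $\alpha$ with $|\alpha|\le\ell$, some $Z\in\mathcal Z$ has $|T(\alpha)\oplus Z|\le\rho$. We write $N(\rho)=N(\rho,\infty)$.

Thus $N(0)$ is the size of the powerset automaton with all nodes initial, and $N(n)=1$.

**Definition 4.2.** An *$(S,\rho)$-skeleton* of a weighted graph is a complete DFA with at most $S$ states, together with a set $Y_c$ of at most $\rho$ nodes for each state $c$. We require that, if $\alpha$ and $\beta$ both lead to $c$, then $x(\alpha)$ and $x(\beta)$ agree outside $Y_c$.

Given a skeleton, one could answer queries by running its DFA and updating only the entries in $Y_c$. Our algorithms are never given a cover or a skeleton.

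**Lemma 4.3.** For all $X,Y\subseteq V$ and all $\alpha$, we have $|\delta(X,\alpha)\oplus\delta(Y,\alpha)|\le\kappa\,|X\oplus Y|$.

*Proof.* A node reached from exactly one of $X$ and $Y$ belongs to $\delta(X\oplus Y,\alpha)$. ∎

We next compare the covering number with the co-lex width. Only the latter depends on the order of the alphabet.

**Lemma 4.4.** If $G$ is deterministic and has co-lex width $q$ under some alphabet order, then $N(2q)\le 2n$.

*Proof.* Put $J(\Lambda)=V$. Let $J(\alpha a)$ consist of the nodes that have an incoming edge, and all of whose incoming edges are labeled $a$ and start in $J(\alpha)$. Induction on the length gives three facts:

- $J(\alpha)\subseteq T(\alpha)$;
- $J(b\alpha)\subseteq J(\alpha)$ for each letter $b$;
- distinct strings of equal length have disjoint sets $J$.

Hence any two sets $J(\alpha)$ are nested or disjoint. There are therefore at most $2n$ of them, counting the empty set.

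We claim that if $u\le_G v\le_G z$, with $v\notin\{u,z\}$ and $u,z\in T(\alpha)$, then $v\in J(\alpha)$. This is clear for $\alpha=\Lambda$. Let $\alpha=\alpha'a$, and choose edges $(u',u,a)$ and $(z',z,a)$ with $u',z'\in T(\alpha')$. Axiom 1 gives $\lambda(v)=\{a\}$. For any edge $(v',v,a)$, Axiom 2 gives $u'\le_G v'\le_G z'$, and determinism gives $v'\notin\{u',z'\}$. By induction $v'\in J(\alpha')$, which proves the claim.

List the nodes of $T(\alpha)$ in one chain in nondecreasing order. By the claim, all except the first and the last lie in $J(\alpha)$. Summing over the $q$ chains gives $|T(\alpha)\setminus J(\alpha)|\le 2q$. ∎

The covering number is also stable under edits.

**Lemma 4.5.** Let $G=(V,E)$ be deterministic, and let $G'=(V,E')$ be any graph with $|E\oplus E'|\le k$. Then $N_G(\rho+k\ell,\ell)\le N_{G'}(\rho,\ell)$ for every finite $\ell$.

*Proof.* Use primes for $G'$. For all $X,X'\subseteq V$, Lemma 4.3 gives
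$$|\delta(X,a)\oplus\delta'(X',a)|\le|\delta(X,a)\oplus\delta(X',a)|+|\delta(X',a)\oplus\delta'(X',a)|\le|X\oplus X'|+k .$$
Hence $|T(\alpha)\oplus T'(\alpha)|\le k|\alpha|$. ∎

Sorting also produces skeletons, even for nondeterministic graphs. Extend the walks ending at $v$ backward forever, padding with $\#$ after a node without incoming edges. Among the resulting left-infinite strings there is a smallest and a largest one [16], which we call the *extremes* of $v$. A *cut* splits the ordered set of all extremes into a lower and an upper part. The *overlap* $w$ is the largest number of nodes whose two extremes are separated by one cut.

**Lemma 4.6.** A graph with normalized weights and with overlap $w$ under some alphabet order has a $(6n,2w)$-skeleton.

*Proof.* Let $B$ be the set of extremes, so $|B|\le2n$. Deleting the last letter of an extreme of $v$ gives an extreme of a predecessor of $v$, unless the string consists only of $\#$. So $B$ is closed under this deletion.

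Let $B_<(\alpha)$ be the set of strings in $B$ whose suffix of length $|\alpha|$ is smaller than $\alpha$. Define $B_\le(\alpha)$ likewise, allowing equality. The state of $\alpha$ is the pair $(B_<(\alpha),B_\le(\alpha))$. A string $\theta b\in B$ lies in $B_<(\alpha a)$ exactly when $b\prec a$, or $b=a$ and $\theta\in B_<(\alpha)$. The same holds for $B_\le$. Thus these states form a DFA.

The differences $B_\le(\alpha)\setminus B_<(\alpha)$ are nested or disjoint, and a nonempty difference determines the state. This accounts for at most $4n-1$ states. At most $2n+1$ further states have an empty difference.

Let $Y_c$ contain the nodes whose extremes are separated by one of the two cuts of the state $c$. Consider any other node $v$. If both extremes end with $\alpha$, then every backward walk from $v$ spells $\alpha$, and $x(\alpha)_v=1$. Otherwise both extremes lie on the same side of $\alpha$, and $x(\alpha)_v=0$. The state $c$ determines which case holds. ∎

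## 5 Indexing for pattern matching

Our first index applies to every graph, and it is strongest when $\kappa=1$.

**Theorem 5.1.** Given $G$, $\rho$ and $\ell\in\mathbb N\cup\{\infty\}$, put $N=N(\rho,\ell)$. In $O(\sigma nN^2+mN)$ time one can build an index of $O(\sigma nN+m)$ words. For every $P$ with $|P|\le\ell$, the index returns $|T(P)|$ in time
$$O(|P|+\kappa^2\rho\,|P|^2).$$
The algorithm does not need to know $N$ or $\kappa$.

*Proof.* **Construction.** Each center is a set $T(\alpha)$, and its *depth* is $|\alpha|$. The first center is $V$, of depth $0$. We process centers in order of creation, skipping those of depth $\ell$.

For a center $Z$ and a letter $a$, look for a center $Z'$ with $|\delta(Z,a)\oplus Z'|\le2\rho$. If there is none, create $Z'=\delta(Z,a)$. In either case store
$$\mathrm{next}(Z,a)=Z',\qquad \mathrm{corr}(Z,a)=\delta(Z,a)\oplus Z' .$$
Also store the size and the membership array of each center. For every node $v$, store the number $\mathrm{cnt}(Z,a,v)$ of $a$-edges from $Z$ to $v$.

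Any two centers are at distance greater than $2\rho$. No set is within distance $\rho$ of two of them, so there are at most $N$ centers. Each pair $(Z,a)$ costs one scan of the $a$-edges and at most $N$ comparisons of sets. This gives the bounds on construction time and space.

Since centers are processed by nondecreasing depth, the depth of $\mathrm{next}(Z,a)$ exceeds that of $Z$ by at most one. Thus every transition needed for a pattern of length at most $\ell$ is defined.

**Queries.** Let $Z_0=V$ and $Z_i=\mathrm{next}(Z_{i-1},P[i])$. We maintain the list
$$D_i=T(P[1..i])\oplus Z_i,$$
starting with $D_0=\emptyset$.

To read the letter $a=P[i+1]$, scan the $a$-edges leaving $D_i$. An edge $(u,v,a)$ adds $-1$ to a temporary counter $h(v)$ if $u\in Z_i$, and $+1$ otherwise. The number of $a$-edges from $T(P[1..i])$ to $v$ is then $\mathrm{cnt}(Z_i,a,v)+h(v)$.

Let $D'$ be the set of nodes for which exactly one of $\mathrm{cnt}(Z_i,a,v)$ and $\mathrm{cnt}(Z_i,a,v)+h(v)$ is zero. Only nodes touched by the scan can belong to it, and
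$$D'=T(P[1..i+1])\oplus\delta(Z_i,a).$$
Hence $D_{i+1}=D'\oplus\mathrm{corr}(Z_i,a)$. Resetting only the touched counters, the step takes $O(1+\rho+\kappa|D_i|)$ time. At the end we return $|Z|+|D\setminus Z|-|D\cap Z|$ for the last pair $(Z,D)$.

**Size of the lists.** Fix $i$. For $0\le j\le i$, put $X_j=\delta(Z_j,P[j+1..i])$. Then $X_0=T(P[1..i])$ and $X_i=Z_i$. By Lemma 4.3,
$$|X_{j-1}\oplus X_j|\le\kappa\,|\delta(Z_{j-1},P[j])\oplus Z_j|\le2\kappa\rho .$$
The triangle inequality gives $|D_i|\le2\kappa\rho i$. Summing the costs of the steps proves the theorem. ∎

**Remark 5.2.** Given a budget of $N$ centers, run the construction for $\rho=0,1,2,\dots$, aborting each run that exceeds the budget. The first successful $\rho$ is at most the least radius achieved by *any* family of $N$ sets. The last pair $(Z,D)$ of a query also describes all the end nodes of the occurrences.

Lemmas 4.4 and 4.5 now give the following.

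**Corollary 5.3.** Let $G$ be deterministic, and suppose that it differs in at most $k$ edges from a graph $G'$ on the same nodes. In polynomial time one can index $G$ for patterns of length at most $\ell$, with query time:

1. $O((q+k\ell)\ell^2)$, if $G'$ is deterministic and has co-lex width $q$ under some alphabet order;
2. $O(\ell+k\ell^3)$, if the powerset automaton of $G'$, with all nodes initial, has at most $n^c$ states for a fixed $c$.

The algorithm is given neither $G'$, nor $k$, nor the alphabet order.

**Example 5.4.** Let $n\geq 6$ be even and $V=\mathbb Z_n$. Put an $a$-edge from each $i$ to $i+1$, a $b$-loop at each of $1,\dots,n/2$, and a $c$-loop at every node except $0$.

The nodes $n/2+1,\dots,n-1$ all have $\lambda=\{a,c\}$. By Axiom 1 they are pairwise incomparable, so $q\ge n/2-1$ under every alphabet order. Rotating with $a$ and deleting with $c$ produces every subset, so $N(0)=2^n$. However, once the missing $c$-loop is added, every $T(\alpha)$ is an arc of the cycle. Corollary 5.3 therefore gives query time $O(\ell^3)$.

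## 6 Indexing arbitrary weighted graphs

In a nondeterministic graph, one wrong node can affect $n$ nodes a few letters later. So we may round a vector only if the error stays sparse under *every* continuation. There are infinitely many continuations, but a skeleton limits the supports that the error can have. This makes a finite test possible.

Fix $\varepsilon\in(0,1]$, an integer $S\ge1$, and an integer $\rho$ with $2\le\rho\le n$.

**Lemma 6.1 (Sparsity test).** There is a deterministic test on vectors $e$, running in time $(mS)^{O(1/\varepsilon)}$ times a polynomial in the bit length of $e$, with these properties.

1. If $\alpha$ and $\beta$ lead to the same state of some $(S,\rho)$-skeleton, the test accepts $x(\alpha)-x(\beta)$.
2. If the test accepts $e$, then $\|e\|\le\rho$, and $\|eM_\gamma\|\le\rho^{1+\varepsilon}$ for every string $\gamma$.

*Proof.* Let $t=\max\{1,\lceil\log S/(\varepsilon\log\rho)\rceil\}$. Then
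$$S^{1/t}\le\rho^\varepsilon,\qquad \rho^t\le\rho\,S^{1/\varepsilon}.$$
For a vector $f$, the tensor power $f^{\otimes t}$ has entry $f_{v_1}\cdots f_{v_t}$ at $(v_1,\dots,v_t)\in V^t$. Its support is $\operatorname{supp}(f)^t$, and
$$(fM_a)^{\otimes t}=f^{\otimes t}M_a^{\otimes t}.$$

The test keeps a list $\mathcal L$ of vectors and a set $W\subseteq V^t$, both initially empty. It also keeps a queue, initially containing $e$. It treats each vector $f$ taken from the queue as follows.

- If $\|f\|>\rho$, reject.
- If $f^{\otimes t}$ lies in the span of $\{g^{\otimes t}:g\in\mathcal L\}$, discard $f$.
- Otherwise add $f$ to $\mathcal L$, and add $\operatorname{supp}(f)^t$ to $W$. Reject if $|W|>S\rho^t$. If not, put $fM_a$ in the queue for every letter $a$.

The test accepts when the queue is empty.

**Running time.** The tensors of the vectors in $\mathcal L$ are linearly independent and supported on $W$. Hence $|\mathcal L|\le|W|$, and at most $1+\sigma S\rho^t$ vectors are examined. Each has the form $eM_\gamma$ with $|\gamma|\le S\rho^t$, so its bit length is polynomially bounded. We store only nonzero tensor entries, at most $\rho^t$ per vector. Gaussian elimination then gives the stated time.

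**Property 1.** Let $e=x(\alpha)-x(\beta)$. For every $\gamma$, the strings $\alpha\gamma$ and $\beta\gamma$ lead to a common state $c$. So $eM_\gamma$ is supported on $Y_c$. Every examined vector therefore has at most $\rho$ nonzero entries, and $W\subseteq\bigcup_cY_c^t$. Neither rejection occurs.

**Property 2.** The bound on $\|e\|$ is checked first. On acceptance, the span of $\{g^{\otimes t}:g\in\mathcal L\}$ contains $e^{\otimes t}$ and is closed under every $M_a^{\otimes t}$. It therefore contains $(eM_\gamma)^{\otimes t}$ for every $\gamma$. All tensors in this span are supported on $W$. Consequently
$$\|eM_\gamma\|^t\le|W|\le S\rho^t ,$$
and so $\|eM_\gamma\|\le\rho S^{1/t}\le\rho^{1+\varepsilon}$. ∎

The test may accept two strings that lead to different states of every skeleton. This does no harm, because the index uses only the sparsity guarantee.

**Theorem 6.2.** Given a weighted graph and the numbers $S$, $\rho$ and $\varepsilon$, a deterministic algorithm running in time $(mS)^{O(1/\varepsilon)}$ does one of the following.

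- It correctly reports that the graph has no $(S,\rho)$-skeleton.
- It builds an index of $O(m+\sigma n+\sigma S\rho)$ numbers. For every $P$, the index returns the total weight of the occurrences of $P$ using
$$O(\Delta\,\rho^{1+\varepsilon}|P|^2)$$
arithmetic operations on numbers of $O(|P|\log m)$ bits.

*Proof.* The centers are now strings. The first is $\Lambda$, and we process them in order of creation.

For a center $\alpha$ and a letter $a$, look for a center $\beta$ such that the test accepts $x(\alpha a)-x(\beta)$. If there is none, create the center $\beta=\alpha a$. Store
$$\mathrm{next}(\alpha,a)=\beta,\qquad \mathrm{corr}(\alpha,a)=x(\alpha a)-x(\beta).$$
Every correction is zero or was accepted, so it has at most $\rho$ nonzero entries. For each center $\beta$ we keep only the sum of the entries of $x(\beta)$.

A new center has been rejected against every earlier center. By Lemma 6.1(1), the centers lead to pairwise distinct states of every $(S,\rho)$-skeleton. If $S+1$ centers appear, we can therefore report that none exists. Otherwise we perform at most $\sigma S^2$ tests, on strings of length at most $S$.

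To answer a query, start from $\beta_0=\Lambda$ and $e_0=0$. For $a=P[i]$, set
$$\beta_i=\mathrm{next}(\beta_{i-1},a),\qquad r_i=\mathrm{corr}(\beta_{i-1},a),\qquad e_i=e_{i-1}M_a+r_i .$$
Induction gives
$$x(P[1..i])=x(\beta_i)+e_i,\qquad e_i=\sum_{j\le i}r_jM_{P[j+1..i]} .$$
By Lemma 6.1(2), $\|e_i\|\le i\rho^{1+\varepsilon}$. Keeping only nonzero entries, step $i$ costs $O(\Delta i\rho^{1+\varepsilon})$ operations. The answer is the stored sum for the last center plus the sum of the entries of the last error vector.

Finally, $|\beta_i|\le i$, because centers are processed by nondecreasing length. Every number used in step $i$ is thus a multiple of $2^{-bi}$ of absolute value $m^{O(i)}$. ∎

By Lemma 4.6, the theorem applies with $S=6n$ to every graph with normalized weights and small overlap under some alphabet order. It does not require the skeleton to come from an order.

**Remark 6.3.** The proofs of Theorems 5.1 and 6.2 work for any fixed set of start nodes in place of $V$. We can also restrict the final count or sum to a fixed set of end nodes. Both theorems therefore apply to membership queries in automata.

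## 7 Limits and applications to automata theory

Let $\mathcal A$ be an NFA with initial state $s$, in which every state is reachable and can reach a final state. Let $I_u$ be the set of strings leading from $s$ to $u$. Following [5], write $u\preceq_{\mathcal A}v$ if
$$\alpha\prec\beta\quad\text{for all }\alpha\in I_u,\ \beta\in I_v\text{ with }\{\alpha,\beta\}\not\subseteq I_u\cap I_v .$$
Let $r$ be the width of this preorder. It is at most the number of distinct sets $I_u$. We use three results of [5].

- (F1) Merging states with equal sets $I_u$ preserves the language.
- (F2) The maximum co-lex relation $\le_{\mathcal A,\{s\}}$ of the automaton is computable in polynomial time and is contained in $\preceq_{\mathcal A}$. The two coincide on DFAs.
- (F3) The powerset automaton of an $n$-state NFA has fewer than $2^rn$ states.

We first show that neither $r$ nor the covering number can be exploited on all NFAs. We use OVH in its randomized form, which follows from the randomized Strong Exponential Time Hypothesis [17]. It states that, for no $\xi>0$, can a bounded-error algorithm decide in time $L^{2-\xi}\operatorname{poly}(D)$ whether two sets of $L$ vectors in $\{0,1\}^D$ contain an orthogonal pair, one vector from each set.

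**Theorem 7.1.** Assume OVH, and assume that one-way functions secure against polynomial-size circuits exist. Fix $\varepsilon,\xi\in(0,1)$ and $c\ge1$. Consider the NFAs with $m$ edges and all states final that have at most $m^\varepsilon$ distinct sets $I_u$ and satisfy $N(m^\varepsilon)\le m^\varepsilon$.

No randomized algorithm builds, for every such NFA and in time $m^c$, an index that decides whether a pattern $P$ occurs in time $m^{1-\xi}|P|^c$, with success probability at least $2/3$ for each fixed $P$.

By (F1), each of these automata is equivalent to one with $m^\varepsilon$ states. A small and fast index therefore exists, and the difficulty lies entirely in constructing one.

*Proof.* Suppose that the algorithm exists. By [18] there is a pseudorandom generator $H:\{0,1\}^d\to\{0,1\}^{2d}$ secure against polynomial-size circuits. Let $v_1,\dots,v_k\in\{0,1\}^d$, where $d=\lceil k^\eta\rceil$ and the constant $\eta>0$ is chosen below. We will decide quickly whether a query vector $x$ is orthogonal to some $v_j$.

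**The formula.** Let $y=(y_{i,b})$ be a table of $2d$-bit strings, for $1\le i\le d$ and $b\in\{0,1\}$. Build a CNF formula $\psi_y$ of size $d^{O(1)}$ on variables $z_1,\dots,z_{K+d}$, expressing the following.

- The unit clause $z_1=0$ holds.
- The variables $z_2,\dots,z_{d+1}$ form a vector $x$.
- The variables $z_{d+2},\dots,z_K$ hold seeds $s_1,\dots,s_d$ with $H(s_i)=y_{i,x_i}$, and the wire values of a circuit that checks these equalities.
- For each $i$, two clauses impose $z_{K+i}=x_i$. No other clause mentions $z_{K+i}$.

A bit string of length $t$ is *bad* if it falsifies a clause whose variables are all among $z_1,\dots,z_t$.

**The automaton.** The states are arranged in layers, with $s$ alone in layer $0$. An edge from layer $t-1$ to layer $t$ reads bit $b$ through the letter $(t,b)$. All states are final. There are four parts.

1. A path from $s$ to a state $g$ in layer $K$ reads both bits at every step.
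2. There are states $f_1,\dots,f_{K+d}$, with $f_t$ in layer $t$, and both bits lead from $f_t$ to $f_{t+1}$. For each clause with last variable $z_t$, a private path from $s$ to $f_t$ reads exactly the strings that falsify the clause. Thus $I_{f_t}$ is the set of bad strings of length $t$, which is nonempty because of the unit clause.
3. For each $j$ there is a *lane* $p_{j,1},\dots,p_{j,d}$, with $p_{j,i}$ in layer $K+i$. Put $p_{j,0}=g$. The bit $b$ leads from $p_{j,i-1}$ to $p_{j,i}$ whenever $b\cdot v_j[i]=0$. In addition, every edge entering $f_{K+i}$ is copied with head $p_{j,i}$.
4. A letter $\$$ leads from every $p_{j,d}$ to one last state.

The set $I_{p_{j,i}}$ consists of two kinds of strings of length $K+i$: the bad ones, and those whose last $i$ bits are orthogonal to $v_j[1..i]$.

Let $P_x$ be a satisfying assignment of $\psi_y$ with vector $x$, followed by $\$$. It can be read only from $s$, and none of its prefixes is bad. Hence $P_x$ occurs if and only if $x$ is orthogonal to some $v_j$.

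Each lane state has at most six incoming edges, and there are $d^{O(1)}$ other states. So $k\le m\le O(kd)+d^{O(1)}$ and $|P_x|=d^{O(1)}$. The exponents depend only on $H$. Choose $\eta$ small enough that, for large $k$, all the terms $d^{O(1)}$ in this proof are at most $\min\{k^\varepsilon,k^{1-\xi/2}\}$, and
$$m\le k^2,\qquad m^{1-\xi}|P_x|^c\le k^{1-\xi/2}.$$

**Locked tables satisfy the promise.** Fix $x$. A table *locked on $x$* has $y_{i,x_i}=H(s_i)$ for independent uniform seeds, while the entries $y_{i,1-x_i}$ are independent uniform strings. With probability at least $1-d2^{-d}$, none of the latter lies in the range of $H$. Assume this event.

A string of length $K+i$ that is not bad then ends with $x[1..i]$. Therefore $I_{p_{j,i}}$ is either the set of all bad strings of that length, or the set of all strings of that length. The automaton has $d^{O(1)}$ distinct sets $I_u$.

To bound the covering number, consider a nonempty pattern that can be read and ends in layer $K+i$. If it starts in a layer $t\ge1$, it can be read from $f_t$, and it reaches all lane states of layer $K+i$. If it starts at $s$ and is bad, the same holds. Otherwise the lane states it reaches are exactly
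$$\{p_{j,i}: v_j[1..i]\perp x[1..i]\}.$$
Every other nonempty pattern reaches no lane state. Take these $2d$ sets, together with $\emptyset$ and $V$, as centers. They cover all sets $T(\alpha)$ with radius equal to the number of states outside the lanes. So the promise holds.

On a table locked on $x$, the index thus answers $P_x$ correctly and on time with probability at least $2/3-o(1)$.

**Open tables.** In an *open* table, every entry is $H(s_{i,b})$ for an independent uniform seed. Knowing these seeds, we can write down $P_x$ for every $x$ in time $d^{O(1)}$.

Fix the vectors $v_j$ and $x$. Consider the following experiment on the $d$ strings $y_{i,1-x_i}$. It samples the other entries with their seeds, builds the index, and queries $P_x$. It stops any computation that exceeds its time bound, and it accepts if the answer is correct.

With the vectors and the correct answer hardwired, this experiment is a circuit of size polynomial in $d$. By the security of $H$ and a hybrid argument, its acceptance probabilities on locked and open tables differ by $o(1)$, uniformly in the vectors. So for large $k$, an index built from an open table answers each fixed $x$ correctly with probability at least $0.6$.

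**Contradicting OVH.** Take an instance with $L$ vectors on each side and dimension $D$. Put $k=\lceil L^{1/(4c)}\rceil$. If $D>d$, exhaustive search takes $\operatorname{poly}(D)$ time. Otherwise pad the vectors to dimension $d$.

Split the first side into groups of $k$ vectors. For each group, build $O(\log L)$ independent indexes from open tables. Query all of them with every vector of the second side, undoing any writes after each query, and take majorities. By Chernoff's bound and a union bound, all answers are correct with high probability. The time is
$$O\!\left(\frac Lk\,\bigl(k^{2c}+Lk^{1-\xi/2}\bigr)\log L\right)=O\!\left(L^{2-\xi/(8c)}\log L\right),$$
contrary to OVH. ∎

**Remark 7.2.** Since $\kappa\le n$, Theorem 7.1 shows that the dependence on $\kappa$ in Theorem 5.1 cannot be made polynomially sublinear. The same holds for $\rho$ on deterministic graphs, under OVH alone. Indeed, the lanes with separate start nodes form a deterministic graph with $N(n)=1$, and the last step of the proof applies to them directly.

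We turn to the relations that approximate $\preceq_{\mathcal A}$.

**Lemma 7.3.** Let $\mathcal B_1,\mathcal B_2$ be NFAs with $k$ states in total, possibly with several initial states. Let $L_1$ and $L_2\neq\emptyset$ be their languages. For any $t\geq 2$, one can build in time polynomial in $t$ and the input size an NFA $\mathcal A$ with states $u_1,\dots,u_t$ such that:

1. if $L_1\subseteq L_2$, then all $I_{u_j}$ are equal and $r\le k+2$;
2. otherwise the $u_j$ are pairwise incomparable under $\preceq_{\mathcal A}$.

*Proof.* Remove unreachable states. Add new letters $\triangleright$ and $0\prec1\prec\dots\prec t$. A new initial state has $\triangleright$-edges to all old initial states.

Every final state of $\mathcal B_2$ gets edges to every $u_j$, with all labels $0,\dots,t$. Every final state of $\mathcal B_1$ gets an edge to $u_j$ labeled $j$. Then make all states final. We obtain
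$$I_{u_j}=\triangleright L_2\{0,\dots,t\}\ \cup\ \triangleright L_1\,j .$$
This proves the first assertion.

For the second, choose $\omega\in L_1\setminus L_2$ and $\omega'\in L_2$. For $h\ne j$, the string $\triangleright\omega j$ lies in $I_{u_j}\setminus I_{u_h}$. It is larger than $\triangleright\omega'0\in I_{u_h}$. Hence $u_j\not\preceq_{\mathcal A}u_h$. ∎

NFA inclusion is PSPACE-hard [19]. So the lemma already shows that computing $\preceq_{\mathcal A}$ is PSPACE-hard, confirming the expectation in [5]. It also gives the optimal width of an efficient approximation.

**Theorem 7.4.**

1. For every fixed $\varepsilon>0$, one can compute in polynomial time a preorder between $\le_{\mathcal A,\{s\}}$ and $\preceq_{\mathcal A}$ of width at most $\max\{r,2^{\varepsilon r}\}$.
2. Let $g$ be nondecreasing, with $g(r)=2^{o(r)}$. Under the Exponential Time Hypothesis, no polynomial-time algorithm always outputs a reflexive subrelation of $\preceq_{\mathcal A}$ of width at most $g(r)$.

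*Proof.* (1) Run the powerset construction, stopping if it creates more than $n^{1+1/\varepsilon}$ states. If it is stopped, (F3) gives $n<2^{\varepsilon r}$. We then output $\le_{\mathcal A,\{s\}}$, whose width is at most $n$.

Otherwise use (F2) on the resulting DFA. For distinct states $X,Y$ of this DFA, it tells us whether every string leading to $X$ is smaller than every string leading to $Y$. By definition, $u\preceq_{\mathcal A}v$ holds exactly when this is true for all $X\ni u$ and $Y\ni v$ with $\{u,v\}\not\subseteq X\cap Y$. The last condition forces $X\neq Y$. Thus we compute $\preceq_{\mathcal A}$ itself.

(2) Take a 3-CNF formula whose numbers of variables and clauses sum to $k$. Encode an assignment by the letters $(1,b_1),(2,b_2),\dots$ in order. Let $\mathcal B_1$ be a path that accepts all encodings. Let $\mathcal B_2$ have one initial and final state per clause, with loops on the letters that do not satisfy that clause. Then $L_1\subseteq L_2$ exactly when the formula is unsatisfiable.

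Fix $\eta>0$, apply Lemma 7.3 with $t=\lceil2^{\eta k}\rceil$, and run the supposed algorithm. If the formula is unsatisfiable, then $r=O(k)$, so $g(r)<t$ for large $k$. Two of the $u_j$ then share a chain and are comparable in the output. If the formula is satisfiable, no two of them are comparable.

We have decided satisfiability in time $2^{O(\eta k)}$, with a constant independent of $\eta$. As $\eta$ is arbitrary, this contradicts the Exponential Time Hypothesis by the sparsification lemma [20]. ∎

## 8 Conclusions and future work

We have shown that a graph can be indexed without ordering its nodes and without determinizing it exactly. For deterministic graphs, it is enough that the reachable sets have a small cover. For weighted graphs, it is enough that a small skeleton exists. In both cases the algorithm never recovers the object with which it competes. Under standard assumptions, the first statement does not extend to nondeterministic reachability, and the width of $\preceq_{\mathcal A}$ cannot be approximated subexponentially.

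The main remaining question is the extra factor $|P|$ in our query times. It arises because one rounding error may be added per character. We do not know whether polynomial preprocessing can achieve $\operatorname{poly}(\rho,\log n)$ time per character under either hypothesis.

A second question is whether Theorem 6.2 extends from sets of $\rho$ coordinates to arbitrary subspaces of dimension $\rho$. That would let the index compete with every linear cost register automaton that tracks the vectors $x(\alpha)$. Finally, it would be useful to make the index of Theorem 5.1 succinct.
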